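\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\gb}{\mathfrak{g}_{b}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\heis}{\mathfrak{heis}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\q}{\mathrm{q}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
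\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Existence of superizations of Cahen-Wallach spaces]{The quadratic Clifford equation\\ and\\ the existence of superizations\\ of Cahen-Wallach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Let $\gb=\gh+\gm$ be the Lie algebra of the Cahen-Wallach space defined by an invertible symmetric endomorphism $B$. A superization is a Lie superalgebra $\gb+S$ whose odd part is the real spin module, with $\gh$ acting by the spin representation. We determine, in every dimension, the $B$ for which a superization exists, and those for which Santi's quadratic Clifford equation has a solution. The answers depend only on the signs and multiplicities of the eigenvalues of $B$. Over the complex numbers the equation is solvable if and only if at most two multiplicities are odd. The main step is a structure theorem: unless the spectrum of $B$ lies in a set $\{\beta,4\beta\}$, every solution splits along the eigenspaces of $B$. We also classify the superizations with non-zero charge and non-zero odd bracket. There are exactly four, two with $\dim\gm=6$ and two with $\dim\gm=10$, and they are the only superizations generated by their odd part.

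\tableofcontents

\section*{Introduction}
A Cahen-Wallach space (see \cite{CW}) is a Lorentzian symmetric space of dimension $N+2$, determined by an invertible symmetric endomorphism $B$ of an $N$-dimensional Euclidean space $E$. One of these spaces is a maximally supersymmetric background of $11$-dimensional supergravity (see \cite{FP}). Motivated by this example, Santi \cite{Sa} studied the spin representations of the transvection algebra $\gb=\gh+\gm$, which correspond to flat invariant connections on the spin bundle, and the superizations $\gb+S$ built on them.

The main result of \cite{Sa} (Theorems 4.3 and 5.1) has three hypotheses: the centre of $\gb$ acts trivially on $S$ (zero charge), $\gm$ acts by elements of the Clifford algebra, and $[S,S]\subseteq\gm$. It describes such superizations in terms of the solutions $c,d\in\Cl(E)$ of the \emph{quadratic Clifford equation}
$$c^{2}e-2ced+ed^{2}=-Be\qquad(e\in E).$$
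The examples in \cite{Sa} have at most two eigenvalues, and it is suggested there that the equation may be solvable only for special $B$. The same paper shows that non-zero charge forces $B$ to be scalar when $N\equiv0$ (mod $8$), and asks for superizations with non-zero charge and $[S,S]\neq0$.

The closest later work is that of Klinker \cite{Kl1}, over the complex numbers. He constructs monomial, linear and generalized monomial solutions. In these families $B$ can have any number of eigenvalues, at most two of them of odd multiplicity. He notes that his solutions remain solutions when $c$ and $d$ are exchanged, and proves that his list is complete under an additional algebraic condition on $(c,d)$. He also shows that, on the irreducible complex spin module, non-zero charge requires $N$ even and $B$ scalar (see also \cite[Section 4]{Kl2}).

\medskip
This paper settles the existence problem with no assumption on the form of the solutions and without the three hypotheses above.

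Section \ref{sec:eq} treats the equation on an arbitrary Clifford module. Theorem \ref{split} shows that, unless the spectrum of $B$ lies in a set $\{\beta,4\beta\}$, every solution has the exchange symmetry of Klinker's examples and splits along the eigenspaces of $B$. The exceptional ratio $1:4$ is the one which occurs in \cite{FP}. Theorem \ref{crit} gives a necessary and sufficient condition for solvability which holds for all $B$, the exceptional ones included.

Section \ref{sec:rep} makes the condition explicit. Theorem \ref{table} lists, according to $N$ (mod $8$), the $B$ for which the equation is solvable in $\Cl(E)$ and the $B$ for which zero charge spin representations exist. The second class is strictly larger. Corollary \ref{complex} shows that the bound on odd multiplicities seen in Klinker's families is necessary, and says how many copies of the complex spin module are needed for any other $B$. Theorem \ref{scalar} proves that non-zero charge forces $B$ to be scalar for the real spin module in every dimension.

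Section \ref{sec:sup} deals with superizations. Proposition \ref{brackets} describes the odd brackets in the zero charge case. Theorem \ref{exc} answers Santi's question: a superization with non-zero charge and $[S,S]\neq0$ exists if and only if $B$ is scalar and $N=4$ or $8$, and it is then unique. Theorem \ref{main} is the resulting characterization of the Cahen-Wallach algebras which admit a superization. It implies that at most four eigenvalues of $B$ can have odd multiplicity, so that a generic Cahen-Wallach space of dimension at least $7$ has no superization.

\section{Preliminaries}
\subsection{Cahen-Wallach algebra}
Let $E$ have dimension $N\geq1$ and positive definite scalar product $(\cdot,\cdot)$. (In \cite{Sa}, $N=n-1$ and the scalar product has the opposite sign.) Let $B$ be an invertible symmetric endomorphism of $E$ and $b(e,f)=(Be,f)$. The {\bf CW algebra} is
$$\gb=\gh+\gm=E^{*}+(E+\bR\p+\bR\q),$$
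with non-zero brackets $[\q,e]=e^{\flat}$, $[e^{\flat},f]=b(e,f)\p$, $[e^{\flat},\q]=Be$. We use the generators
$$x(e)=\tfrac{1}{\sqrt2}(B^{-1}e)^{\flat},\qquad y(e)=-\tfrac{1}{\sqrt2}\,e,\qquad z=-\tfrac12\p$$
of the Heisenberg ideal $\heis$. The non-zero brackets become
\begin{equation}\label{rel}
[\q,x(e)]=y(e),\qquad[\q,y(e)]=-x(Be),\qquad[x(e),y(f)]=(e,f)z.
\end{equation}
Thus $\q$ and $x(E)$ generate $\gb$. We fix an orthonormal basis with $Be_{i}=b_{i}e_{i}$ and write $x_{i}=x(e_{i})$, $y_{i}=y(e_{i})$. The eigenspace of an eigenvalue $\beta$ is $E_{\beta}$, and $m_{\beta}=\dim E_{\beta}$.

\begin{definition}\label{inv}
The following integers count distinct eigenvalues of $B$:
\begin{align*}
k&=\#\{\beta: m_{\beta}\text{ is odd}\},\\
k_{+}&=\#\{\beta>0: m_{\beta}=1\}+\#\{\beta<0: m_{\beta}\equiv3\ (\mathrm{mod}\ 4)\},\\
k_{-}&=\#\{\beta<0: m_{\beta}\equiv1\ (\mathrm{mod}\ 4)\},\\
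\ell&=\#\{\beta<0: m_{\beta}\equiv2\ (\mathrm{mod}\ 4)\}.
\end{align*}
\end{definition}
Note that $k_{+}+k_{-}\leq k$ and $k\equiv N$ (mod $2$).

\subsection{Clifford theory}\label{cliff}
The Clifford algebra $\Cl(E)$ is defined by $e^{2}=(e,e)$, and $\Cl^{\circ}(E)$ is its even part. The volume element $\omega=e_{1}\cdots e_{N}$ has square $(-1)^{N(N-1)/2}$. Let $\Sigma$ be an irreducible real $\Cl(E)$-module. An element of $\Cl(E)$ and its action on $\Sigma$ are denoted by the same letter. We give $\Sigma$ a scalar product for which vectors act symmetrically.

The {\bf Schur algebra} $\cC$ is the commutant of $\Cl^{\circ}(E)$ in $\End_{\bR}(\Sigma)$. Equivalently, $C\in\cC$ if and only if
$$\overline{C}:=e_{i}Ce_{i}$$
does not depend on $i$. Then $\overline C\in\cC$, $eC=\overline Ce$ and $Ce=e\overline C$. The {\bf even Schur algebra} $\cC^{\circ}$ is the commutant of $\Cl(E)$. Its own commutant is the image of $\Cl(E)$. We use the following standard facts (see \cite{AC,LM} and \cite[Section 2.4]{Sa}).
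$$
\begin{array}{|c|c|c|c|c|c|c|c|c|}
\hline
N&1&2&3&4&5&6&7&8\\ \hline
\dim\Sigma&1&2&4&8&8&16&16&16\\ \hline
\cC&\bR&\bC&\bH&\bH\oplus\bH&\bH&\bC(2)&\bR(2)&\bR\oplus\bR\\ \hline
\cC^{\circ}&\bR&\bR&\bC&\bH&\bH&\bH&\bC&\bR\\ \hline
\end{array}
$$
Replacing $N$ by $N+8$ multiplies $\dim\Sigma$ by $16$ and leaves $\cC$ and $\cC^{\circ}$ unchanged. If $N\equiv3$ (resp.\ $7$) (mod $8$), some $J_{0}\in\cC$ anticommutes with $E$ and has square $-1$ (resp.\ $+1$). If $N\equiv0$ (mod $4$), the eigenspaces $\Sigma^{\pm}$ of $\omega$ are inequivalent irreducible $\Cl^{\circ}(E)$-modules, exchanged by vectors. The projections onto them are denoted by $\pi^{\pm}$.

\subsection{Extending the Cahen-Wallach algebra}
By \cite[Section 1.4]{Sa}, the real spin module of $\gm$ is $S=S_{-}+S_{+}=\Sigma\oplus\Sigma$, and $x(e)\in\gh\subseteq\mathfrak{so}(\gm)$ acts on the columns $Q=(Q_{-},Q_{+})$ by
$$X(e)=\begin{pmatrix}0&e\\0&0\end{pmatrix}.$$

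\begin{definition}[\cite{Sa}]
A representation $\rho$ of $\gb$ on $S$ is {\bf spin} if $\rho(x(e))=X(e)$ for all $e$. It has {\bf zero charge} if $\rho(z)=0$. A {\bf superization} is a Lie superalgebra with even part $\gb$ and odd part $S$, in which $\gb$ acts on $S$ by a spin representation. It is {\bf odd-commutative} if $[S,S]=0$, and has {\bf translational supersymmetry} if $[S,S]\subseteq\gm$.
\end{definition}
Unlike \cite{Sa}, we never assume that $\rho(\gm)$ lies in the image of $\Cl(\gm)$. We write $uQ$ for $\rho(u)Q$. A symmetric bracket $S\times S\to\gb$ defines a superization if and only if
\begin{equation}\label{jac}
[u,[Q,Q]]=2[uQ,Q],\qquad[Q,Q]\,Q=0\qquad(u\in\gb,\ Q\in S).
\end{equation}

\begin{lemma}\label{form}
Let $\rho$ be a spin representation and $\rho(\q)=\begin{pmatrix}c&r\\s&d\end{pmatrix}$. Then $s\in\cC$ and
\begin{equation}\label{yz}
\rho(y(e))=\begin{pmatrix}-es&ce-ed\\0&se\end{pmatrix},\qquad
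\rho(z)=\begin{pmatrix}0&2\overline s\\0&0\end{pmatrix}.
\end{equation}
The zero charge spin representations are exactly those with $s=0$, $r$ arbitrary and $c,d\in\End_{\bR}(\Sigma)$ such that
\begin{equation}\label{Q}
c^{2}e-2ced+ed^{2}=-Be\qquad(e\in E).
\end{equation}
\end{lemma}
\begin{proof}
The first formula is $[\rho(\q),X(e)]$. The only non-zero entry of $[X(e_{i}),\rho(y_{i})]=\rho(z)$ is then $2e_{i}se_{i}$, so $s\in\cC$ and the second formula holds. If $s=0$, the second relation in \eqref{rel} is \eqref{Q}, and the remaining relations hold because $\heis$ acts by strictly upper triangular matrices.
\end{proof}

\subsection{Aim of the paper}
We shall determine
\begin{itemize}
\item[(I)] the $B$ for which \eqref{Q} is solvable, in $\Cl(E)$ and in $\End_{\bR}(\Sigma)$,
\item[(II)] the CW algebras which admit a superization,
\item[(III)] the superizations with non-zero charge which are not odd-commutative.
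\end{itemize}
We do not list all solutions of \eqref{Q}. For scalar $B$ they already include every pair $(0,d)$ with $d^{2}=-b_{1}$.

\section{The quadratic Clifford equation}\label{sec:eq}
In this section $\Sigma$ is any non-zero finite-dimensional real $\Cl(E)$-module, and $\bK$ is a real division algebra of endomorphisms of $\Sigma$ commuting with $E$. Endomorphisms of $\Sigma$ and of $S=\Sigma\oplus\Sigma$, and in particular solutions of \eqref{Q}, are required to commute with $\bK$. Put
$$\eps=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\Gamma(e)=\begin{pmatrix}0&e\\e&0\end{pmatrix},\qquad
H=\begin{pmatrix}c&0\\0&d\end{pmatrix},$$
and $\Gamma_{i}=\Gamma(e_{i})$. For endomorphisms of $S$, the words even, odd and supercommute refer to the $\bZ_{2}$-grading defined by $\eps$. Equation \eqref{Q} says that $\ad_{H}^{2}X(e)=-X(Be)$.

\begin{definition}
A solution $(c,d)$ is {\bf reversible} if $(d,c)$ is also a solution, that is, if $\ad_{H}^{2}\Gamma(e)=-\Gamma(Be)$ for all $e$. The endomorphism $B$ is {\bf resonant} if its spectrum is contained in $\{\beta,4\beta\}$ for some $\beta$.
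\end{definition}

\subsection{Restriction to two eigenvectors}
The equations for two eigenvectors with different eigenvalues can be analysed completely.

\begin{lemma}\label{plane}
Let $(c,d)$ be a solution of \eqref{Q}, and let $e_{1},e_{2}$ be any unit eigenvectors of $B$ with eigenvalues $b_{1}\neq b_{2}$. Put $A=e_{1}ce_{1}-d$ and $J=e_{1}e_{2}$.
\begin{itemize}
\item[i)] In the unital algebra generated by $A$ and $J$, the elements $A^{2}+b_{1}$ and $AJ+JA$ generate an ideal of square zero.
\item[ii)] If $b_{2}\neq4b_{1}$, then $d^{2}e_{1}-2de_{1}c+e_{1}c^{2}=-b_{1}e_{1}$.
\end{itemize}
\end{lemma}
\begin{proof}
Complexify $\Sigma$, and put $\tilde c=e_{1}ce_{1}$ and $D(Y)=\tilde cY-Yd$. Multiplying \eqref{Q} on the left by $e_{1}$ gives $D^{2}(1)=-b_{1}$ and $D^{2}(J)=-b_{2}J$. Hence the projections $P_{\pm}=\frac12(1\pm iJ)$ satisfy
\begin{equation}\label{proj}
\tilde c^{\,2}P_{\pm}-2\tilde cP_{\pm}d+P_{\pm}d^{2}=\alpha P_{\pm}+2\delta P_{\mp},
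\end{equation}
where $\alpha$ and $\delta\neq0$ are defined by $-b_{1}=\alpha+2\delta$ and $-b_{2}=\alpha-2\delta$.

Write $\tilde c$ and $d$ in blocks with respect to $\im P_{+}\oplus\im P_{-}$. The summands have the same dimension, since $e_{1}$ exchanges them. The $(\mp,\mp)$ blocks of \eqref{proj} are $\tilde c_{-+}d_{+-}=-\delta$ and $\tilde c_{+-}d_{-+}=-\delta$. So the off-diagonal blocks are invertible. Identifying the two summands by $d_{+-}$, we get
$$\tilde c=\begin{pmatrix}c_{+}&-\delta T^{-1}\\-\delta&c_{-}\end{pmatrix},\qquad
d=\begin{pmatrix}d_{+}&1\\T&d_{-}\end{pmatrix}.$$
The four off-diagonal blocks of \eqref{proj} now read
\begin{align*}
2c_{+}&=d_{+}+d_{-},&2c_{-}&=d_{-}+Td_{+}T^{-1},\\
2d_{+}&=c_{+}+c_{-},&2d_{-}&=c_{-}+Tc_{+}T^{-1}.
\end{align*}
Put $a=d_{+}$ and $F=c_{+}-d_{+}$. The equations on the left give $d_{-}=a+2F$ and $c_{-}=a-F$. Those on the right give $TaT^{-1}=a-4F$ and $T(a+F)T^{-1}=a+5F$. Therefore
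\begin{equation}\label{nine}
TF=9FT.
\end{equation}
The two remaining blocks of \eqref{proj} are
$$F^{2}+[a,F]=\alpha-T-\delta^{2}T^{-1}=9F^{2}-3[a,F].$$
Eliminating $[a,F]$ gives $3F^{2}=\alpha-T-\delta^{2}T^{-1}$. Thus $F^{2}$ commutes with $T$, while $TF^{2}=81F^{2}T$ by \eqref{nine}. It follows that
\begin{equation}\label{quadT}
F^{2}=0,\qquad T^{2}-\alpha T+\delta^{2}=0.
\end{equation}
From \eqref{nine} and \eqref{quadT} we compute
$$A=\begin{pmatrix}F&-1-\delta T^{-1}\\-\delta-T&-3F\end{pmatrix},\qquad
A^{2}+b_{1}=\begin{pmatrix}0&\frac23F(3T-\delta)T^{-1}\\-2F(3T-\delta)&0\end{pmatrix}.$$
Since $iJ=\diag(1,-1)$, we also have $i(AJ+JA)=\diag(2F,6F)$. The entries of $A$ and $J$ lie in the algebra generated by $T^{\pm1}$ and $F$, in which $F$ generates an ideal of square zero. This proves i).

Suppose $F\neq0$. By \eqref{nine}, the commutator of the second equation in \eqref{quadT} with $F$ is $F(80T^{2}-8\alpha T)=0$. So $FT=\frac{\alpha}{10}F$, and \eqref{quadT} gives $\delta=\pm\frac{3\alpha}{10}$. The lower sign means $b_{2}=4b_{1}$, and the upper sign gives $F(3T-\delta)=0$.

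Hence, if $b_{2}\neq4b_{1}$, then $A^{2}=-b_{1}$ whether or not $F$ vanishes. As $D^{2}(1)=A^{2}+[d,\tilde c]$, the endomorphisms $d$ and $\tilde c$ commute. So $d^{2}-2d\tilde c+\tilde c^{\,2}=-b_{1}$, and right multiplication by $e_{1}$ gives ii).
\end{proof}

\subsection{Separation of the eigenspaces}
Given a solution, let $\cA_{\beta}$ be the unital graded subalgebra of $\End_{\bR}(S)$ generated by $\Gamma(E_{\beta})$ and $[H,\Gamma(E_{\beta})]$.

\begin{theorem}\label{split}
If $B$ is not resonant, every solution of \eqref{Q} has the following properties.
\begin{itemize}
\item[i)] It is reversible. In particular each $\cA_{\beta}$ is stable under $\ad_{H}$.
\item[ii)] The algebras $\cA_{\beta}$ and $\cA_{\beta'}$ supercommute for $\beta\neq\beta'$.
\item[iii)] $H=H_{0}+\sum_{\beta}H_{\beta}$, where $H_{\beta}\in\cA_{\beta}$ is even and $H_{0}$ commutes with $\Gamma(E)$.
\end{itemize}
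\end{theorem}
\begin{proof}
For each eigenvalue $\beta$ there is an eigenvalue outside $\{\beta,4\beta\}$. So i) follows from Lemma \ref{plane} ii).

Let $e\in E_{\beta}$ and $f\in E_{\beta'}$. By i), over $\bC$ we can write $\Gamma(e)=\psi_{+}+\psi_{-}$ and $\Gamma(f)=\chi_{+}+\chi_{-}$, where $\ad_{H}$ acts by $\pm\sqrt{-\beta}$ on $\psi_{\pm}$ and by $\pm\sqrt{-\beta'}$ on $\chi_{\pm}$. The anticommutator of $\Gamma(e)$ and $\Gamma(f)$ is zero, and it is the sum of the four anticommutators of $\psi_{\pm}$ with $\chi_{\pm}$. These lie in four different eigenspaces of $\ad_{H}$, so each vanishes. This proves ii).

Let $H_{\beta}$ be the average of $H-gHg^{-1}=[H,g]g^{-1}$ over the finite group generated by the $\Gamma_{i}$ with $b_{i}=\beta$. It is an even element of $\cA_{\beta}$, and $H-H_{\beta}$ commutes with $\Gamma(E_{\beta})$. By ii), so does $H_{\beta'}$ for $\beta'\neq\beta$. This proves iii).
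\end{proof}

\subsection{The solvability criterion}
Let $\cZ$ be the graded algebra of endomorphisms of $S$ which commute with $\bK$ and supercommute with $\Gamma(E)$.

\begin{theorem}\label{crit}
Let $N\geq2$. For every $B$, resonant or not, the following are equivalent.
\begin{itemize}
\item[a)] Equation \eqref{Q} has a solution.
\item[b)] There are pairwise commuting even invertible endomorphisms $\eps_{\beta}$ of $S$, one for each eigenvalue, such that $\eps_{\beta}$ anticommutes with $\Gamma(E_{\beta})$, commutes with $\Gamma(E_{\beta}^{\perp})$, and satisfies
$$\eps_{\beta}^{2}=1\ \text{ if }\beta<0,\qquad\eps_{\beta}^{2}=-1\ \text{ if }\beta>0\text{ and }m_{\beta}=1.$$
\item[c)] The algebra $\cZ$ contains $k$ pairwise anticommuting odd invertible elements, at least $k_{+}$ of them with square $1$ and at least $k_{-}$ with square $-1$. If $\ell>0$, it also contains an even element $\iota$ which commutes with them and has square $-1$.
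\end{itemize}
\end{theorem}
The theorem follows from the next four propositions. Let $\Omega_{\beta}$ be the product of the $\Gamma_{i}$ with $b_{i}=\beta$.

\begin{proposition}\label{bc}
Conditions {\rm b)} and {\rm c)} are equivalent.
\end{proposition}
\begin{proof}
Put $\eta_{\beta}=\eps_{\beta}\Omega_{\beta}$, which has the parity of $m_{\beta}$. The relations between $\eps_{\beta}$ and $\Gamma(E)$ hold if and only if $\eta_{\beta}\in\cZ$. In that case the $\eps_{\beta}$ commute pairwise if and only if the $\eta_{\beta}$ supercommute pairwise, and
$$\eta_{\beta}^{2}=(-1)^{m_{\beta}(m_{\beta}+1)/2}\,\eps_{\beta}^{2}.$$
By Definition \ref{inv}, b) implies c). Conversely, assign the $k$ odd elements in c) to the eigenvalues of odd multiplicity, respecting the prescribed squares. Put $\eta_{\beta}=\iota$ for the eigenvalues counted by $\ell$, and $\eta_{\beta}=1$ for the rest. Then $\eps_{\beta}=\eta_{\beta}\Omega_{\beta}^{-1}$ satisfy b).
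\end{proof}

The following construction adapts the generalized monomial solutions of \cite{Kl1} to the real setting.

\begin{proposition}\label{ba}
Condition {\rm b)} implies {\rm a)}.
\end{proposition}
\begin{proof}
Let $\cB_{\beta}$ be the algebra generated by $\Gamma(E_{\beta})$ and $\eps_{\beta}$. These algebras supercommute pairwise. It suffices to find even elements $H_{\beta}\in\cB_{\beta}$ with $\ad_{H_{\beta}}^{2}=-\beta$ on $\Gamma(E_{\beta})$, since then $H=\sum H_{\beta}$ is a solution.

Number the basis so that $e_{1},\dots,e_{m}$ span $E_{\beta}$. Suppose that the $K_{j}$ are commuting even elements with square $-\beta/|\beta|$, and that each of $\Gamma_{1},\dots,\Gamma_{m}$ anticommutes with one $K_{j}$ and commutes with the others. Then $H_{\beta}=\frac12\sqrt{|\beta|}\sum K_{j}$ has the required property.

If $\beta<0$ or $m=1$, take the single element $\eps_{\beta}$. If $\beta>0$ and $m$ is even, take $\Gamma_{1}\Gamma_{2},\dots,\Gamma_{m-1}\Gamma_{m}$.

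Finally let $\beta>0$ and let $m\geq3$ be odd. The algebra $\bR[\eta_{\beta}^{2}]$ is a product of local algebras with residue field $\bR$ or $\bC$, and in each of them a unit is a square up to sign. Multiplying $\eta_{\beta}$ by a polynomial in $\eta_{\beta}^{2}$, we therefore obtain an odd $\eta\in\cB_{\beta}\cap\cZ$ with $\eta^{4}=1$. The idempotents $\frac12(1\pm\eta^{2})$ are central in $\cB_{\beta}$, so the two summands can be treated separately. Take
\begin{align*}
&\Gamma_{1}\Gamma_{2},\ \ \Gamma_{3}\eta,\ \ \Gamma_{4}\Gamma_{5},\ \dots,\ \Gamma_{m-1}\Gamma_{m}&&\text{where }\eta^{2}=1,\\
&\Gamma_{1}\Gamma_{2}\Gamma_{3}\eta,\ \ \Gamma_{4}\Gamma_{5},\ \dots,\ \Gamma_{m-1}\Gamma_{m}&&\text{where }\eta^{2}=-1.\qedhere
\end{align*}
\end{proof}

For the converse we attach to an endomorphism $K$ an invertible real polynomial $\Phi_{\beta}(K)$ in $K$. Put $\lambda=\sqrt{|\beta|}$. If $\beta>0$, let $\Phi_{\beta}(K)=\exp(\pi K/\lambda)$. If $\beta<0$, let $\Phi_{\beta}(K)$ be the involution equal to $(-1)^{\lfloor\operatorname{Re}t/\lambda\rfloor}$ on the generalized eigenspace of $K$ with eigenvalue $t\in\bC$. For $j=1,2$ we have
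\begin{equation}\label{Phi}
\ad_{K}^{2}Y=-j^{2}\beta Y\quad\Longrightarrow\quad\Phi_{\beta}(K)\,Y\,\Phi_{\beta}(K)^{-1}=(-1)^{j}Y.
\end{equation}
Indeed, $Y$ is a sum of two terms on which $\ad_{K}$ acts by $\pm ij\lambda$ if $\beta>0$, and by $\pm j\lambda$ if $\beta<0$. In the second case these terms shift the generalized eigenspaces of $K$ by $\pm j\lambda$.

\begin{proposition}
If $B$ is not resonant, {\rm a)} implies {\rm b)}.
\end{proposition}
\begin{proof}
The algebra $\cR$ generated by $\Gamma(E)$, $\eps$ and $\bK$ is a quotient of the tensor product of $\bK$ with a Clifford algebra, so it is semisimple. It contains $X(E)$. Let $\cR'$ be the algebra generated by $\cR$ and $H$. Choose a composition series of the $\cR'$-module $S$ and split it $\cR$-linearly. Taking block diagonal parts is a homomorphism on $\cR'$ which fixes $\cR$. Hence the block diagonal part of $H$ is again a solution. Replacing $H$ by it, we may assume that $\cR'$ acts completely reducibly, and so is semisimple.

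Apply Theorem \ref{split} to this solution. The radical $\mathfrak r$ of $\cA_{\beta}$ is preserved by all automorphisms of $\cA_{\beta}$. These include $\exp(t\ad_{H})$ and the conjugations by $\eps$ and by the $\Gamma_{i}$. Also $\mathfrak r$ commutes with $\bK$. Thus $\cR'\mathfrak r\subseteq\mathfrak r\cR'$, so $\mathfrak r\cR'$ is a nilpotent ideal of $\cR'$. Hence $\mathfrak r=0$.

Derivations of a semisimple real algebra are inner. So $\ad_{H}=\ad_{K_{\beta}}$ on $\cA_{\beta}$ for some $K_{\beta}\in\cA_{\beta}$, which we may replace by its even part. By \eqref{Phi}, the even element $\eps_{\beta}=\Phi_{\beta}(K_{\beta})$ anticommutes with $\Gamma(E_{\beta})$. It is an involution if $\beta<0$.

If $\beta>0$ and $E_{\beta}=\bR e_{i}$, we make a different choice. Put $\Gamma_{i}'=[H,\Gamma_{i}]$. Applying $\ad_{H}$ once and twice to $\Gamma_{i}^{2}=1$ shows that $\Gamma_{i}'$ anticommutes with $\Gamma_{i}$ and has square $\beta$. So $\eps_{\beta}=\beta^{-1/2}\Gamma_{i}\Gamma_{i}'$ anticommutes with $\Gamma_{i}$ and has square $-1$.

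In all cases $\eps_{\beta}$ is an even element of $\cA_{\beta}$, and Theorem \ref{split} ii) gives the remaining relations in b).
\end{proof}

\begin{proposition}
If $B$ is resonant and $N\geq2$, {\rm a)} implies {\rm b)}.
\end{proposition}
\begin{proof}
If $B=\beta\Id$, take $\eps_{\beta}=\eps$. Otherwise the spectrum is $\{\beta,4\beta\}$. Note that an even invertible $g=\diag(g_{1},g_{2})$ with $gX(e)g^{-1}=\pm X(e)$ also satisfies $g\Gamma(e)g^{-1}=\pm\Gamma(e)$, as one sees by inverting $g_{1}eg_{2}^{-1}=\pm e$. By \eqref{Phi}, the endomorphisms
$$\eps_{\beta}=\Phi_{\beta}(H),\qquad\eps_{4\beta}=\eps\,\eps_{\beta}$$
therefore satisfy b), except possibly when $\beta>0$ and one eigenspace is a line.

In that case let $\bR e_{1}$ be this line, with eigenvalue $b_{1}>0$. The other eigenspace is $e_{1}^{\perp}$, so Lemma \ref{plane} i) applies to $e_{1}$ and any unit vector orthogonal to it. Put $A=e_{1}ce_{1}-d$ and $R=A^{2}+b_{1}$. Since $R^{2}=0$,
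$$I=b_{1}^{-1/2}A\Bigl(1+\frac{R}{2b_{1}}\Bigr)$$
has square $-1$. For $f\perp e_{1}$ write $e_{1}f=J'(f)+J''(f)$, where $J'(f)$ anticommutes and $J''(f)$ commutes with $I$. Then $J''(f)=-\frac12I(Ie_{1}f+e_{1}fI)$ lies in the ideal of Lemma \ref{plane} i), so $J''(f)^{2}=0$. Splitting the identity $(e_{1}f)^{2}=-|f|^{2}$ in the same way, we find that $J'(f)^{2}=-|f|^{2}$ and that $J'(f)$ anticommutes with $J''(f)$. Hence
$$\bigl(J'(f)+tJ''(f)\bigr)^{2}=-|f|^{2}\qquad(t\in\bR).$$
This gives a continuous family of representations on $\Sigma$ of the tensor product of $\bK$ with a Clifford algebra of $e_{1}^{\perp}$. That algebra is semisimple, and the ranks of its central idempotents do not depend on $t$. So all these representations are equivalent.

For $t=0$ the generators anticommute with the complex structure $I$. Passing to $t=1$, we obtain a complex structure $I_{1}$ which commutes with $\bK$ and anticommutes with $e_{1}f$ for all $f\perp e_{1}$. Then $g=\diag(-e_{1}I_{1}e_{1},I_{1})$ has square $-1$, anticommutes with $\Gamma_{1}$ and commutes with $\Gamma(e_{1}^{\perp})$. The pair $g$, $\eps g$ satisfies b).
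\end{proof}

\section{Spin representation of the Cahen-Wallach algebra}\label{sec:rep}
From now on $\Sigma$ is again the irreducible real module, except in Corollary \ref{complex}.

\subsection{Zero charge representation}
\begin{theorem}\label{table}
Equation \eqref{Q} has a solution $c,d\in\Cl(E)$ if and only if $B$ satisfies the condition in column {\rm(A)} below. The CW algebra $\gb$ has a zero charge spin representation if and only if $B$ satisfies the condition in column {\rm(B)}.
\end{theorem}
{\small
$$
\begin{array}{|c|l|l|}
\hline
N\bmod8&\text{(A)}&\text{(B)}\\ \hline
0&k\leq2,\ k_{\pm}\leq1,\ \ell=0&\text{as in (A)}\\ \hline
1&k=1,\ k_{+}=\ell=0&\text{as in (A)}\\ \hline
2&k=0\text{ or }(k=2,\ k_{+}=\ell=0)&\text{as in (A)}\\ \hline
3&k=1&k=1\text{ or }(k=3,\ k_{+}=\ell=0)\\ \hline
4&k\leq2,\ k_{\pm}\leq1,\ \ell=0&k\leq2\text{ or }(k=4,\ k_{+}k_{-}=\ell=0)\\ \hline
5&k=1,\ k_{+}=\ell=0&k=1\text{ or }(k=3,\ k_{-}=\ell=0)\\ \hline
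6&k=0\text{ or }(k=2,\ k_{+}=\ell=0)&k\leq2\text{ or }(k=4,\ k_{+}\leq3,\ k_{-}\leq1,\ \ell=0)\\ \hline
7&k=1&k=1\text{ or }(k=3,\ k_{+}\leq2,\ k_{-}\leq1,\ \ell=0)\\ \hline
\end{array}
$$}
\begin{proof}
For $N=1$ the equation is $(c-d)^{2}=-b_{1}$. It is solvable if and only if $b_{1}<0$, as the table says. Let $N\geq2$. We check condition c) of Theorem \ref{crit}. Put
$$\theta=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\theta_{C}=\begin{pmatrix}0&C\\C&0\end{pmatrix}.$$
The even part of $\cZ$ consists of the matrices $\diag(\overline C,C)$, where $C\in\cC$ commutes with $\bK$. The odd part is $\theta$ times the even part. If such a $C$ anticommutes with $E$, then $\theta_{C}$ lies in $\cZ$ and anticommutes with $\theta$. Elements of $\cC^{\circ}$ act diagonally on $S$.

\smallskip
\emph{Column} (A). Take $\bK=\cC^{\circ}$, so that $c,d$ range over the image of $\Cl(E)$. The action of $\Cl(E)$ is faithful unless $N\equiv1$ (mod $4$). In that case the even and the odd part of $\Cl(E)$ each map bijectively onto the image, so the even lift of a solution is a solution in $\Cl(E)$.

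The elements of $\cC$ in the image of $\Cl(E)$ are the combinations of $1$ and $\omega$, as one sees by averaging a preimage over the group generated by the $e_{i}e_{j}$. There are four cases.
\begin{itemize}
\item[$\cdot$] $N\equiv0$ (mod $4$). The odd part of $\cZ$ is spanned by $\theta,\theta_{\omega}$, with squares $-1,1$, and the even part is $\bR\oplus\bR$. So there is no $\iota$. Anticommuting invertible odd elements are orthogonal non-null vectors in a Lorentzian plane. Thus c) means $k\leq2$, $k_{\pm}\leq1$, $\ell=0$.
\item[$\cdot$] $N\equiv1$ (mod $4$). Here $\cZ=\bR+\bR\theta$, and c) means $k=1$, $k_{+}=\ell=0$.
\item[$\cdot$] $N\equiv2$ (mod $4$). Both $\theta$ and $\theta_{\omega}$ have square $-1$, and $\cZ\cong\bH$. If $k=0$, take $\iota=\theta\theta_{\omega}$. Otherwise c) means $k=2$, $k_{+}=\ell=0$.
\item[$\cdot$] $N\equiv3$ (mod $4$). The algebra $\cZ$ is spanned by $1,\omega,\theta,\omega\theta$. It is commutative, which forces $k=1$. This suffices, because $\theta^{2}=-1$, $(\omega\theta)^{2}=1$, and we can take $\iota=\omega$.
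\end{itemize}

\emph{Column} (B). By Lemma \ref{form} we must take $\bK=\bR$. If $N\equiv0,1,2$ (mod $8$), then $\cC^{\circ}=\bR$ and nothing changes. For $N\equiv3,4,5,6,7$ (mod $8$) we have $\dim\cZ=2\dim\cC=2^{\nu}$, with $\nu=3,4,3,4,3$ respectively. Moreover $(\dim S)^{2}=2^{N+\nu}$ and $k\equiv\nu$ (mod $2$).

If $k<\nu$, then $k\leq2$, and c) holds. Indeed, choose a complex structure $\iota\in\cC^{\circ}$. For the first odd element use $\theta$ or $\iota\theta$, and for the second (when $k=2$, so that $N$ is even) use $\theta_{\omega}$ or $\iota\theta_{\omega}$, according to the squares required.

Now let $k\geq\nu$, and let $\eta_{1},\dots,\eta_{k}$ be as in c). Their $2^{k}$ ordered products are simultaneous eigenvectors of the conjugations by $\eps,\eta_{1},\dots,\eta_{k}$, with pairwise different systems of eigenvalues. So they are linearly independent. Hence $k=\nu$, they form a basis of $\cZ$, and an even element of $\cZ$ commuting with all $\eta_{j}$ is a real number. In particular $\ell=0$, and after rescaling $\eta_{j}^{2}=\pm1$.

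Let $\nu_{\pm}\geq k_{\pm}$ be the number of squares equal to $\pm1$. The $\Gamma_{i}$ and $\eta_{j}$ generate a Clifford algebra on an even number $N+\nu$ of generators. This algebra is simple, so by dimension it is $\End_{\bR}(S)$. Its even part is $\End_{\bR}(S_{-})\oplus\End_{\bR}(S_{+})$. By the classification of real Clifford algebras (see \cite{LM}), a real matrix algebra with non-simple even part occurs only for
$$N+\nu_{+}-\nu_{-}\equiv0\pmod 8 .$$
The solutions of this congruence are listed below, each with elements of $\cZ$ which realize it. Here $\mathbf i,\mathbf j,\mathbf k$ are the imaginary units of $\cC^{\circ}\cong\bH$, and $J_{0}$ is as in subsection \ref{cliff}.
$$
\begin{array}{|c|c|l|}
\hline
N\bmod8&(\nu_{+},\nu_{-})&\eta_{1},\dots,\eta_{\nu}\\ \hline
3&(0,3)&\theta,\ \theta_{J_{0}},\ \theta_{\omega J_{0}}\\
4&(4,0)&\mathbf i\theta,\ \mathbf j\theta,\ \mathbf k\theta,\ \theta_{\omega}\\
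4&(0,4)&\mathbf i\theta_{\omega},\ \mathbf j\theta_{\omega},\ \mathbf k\theta_{\omega},\ \theta\\
5&(3,0)&\mathbf i\theta,\ \mathbf j\theta,\ \mathbf k\theta\\
6&(3,1)&\mathbf i\theta,\ \mathbf j\theta,\ \mathbf k\theta,\ \theta_{\omega}\\
7&(2,1)&\theta,\ \theta_{J_{0}},\ \theta_{\omega J_{0}}\\ \hline
\end{array}
$$
The conditions $k=\nu$, $\ell=0$, $k_{\pm}\leq\nu_{\pm}$ are the second alternatives in column (B).
\end{proof}

\begin{corollary}\label{complex}
Let $\Sigma$ be the sum of $t$ copies of an irreducible complex $\Cl(E)$-module. Equation \eqref{Q} has a complex linear solution on $\Sigma$ if and only if $k=0$ or $2^{\lfloor(k-1)/2\rfloor}$ divides $t$. In particular, it is solvable in $\Cl(E)\otimes\bC$ if and only if $B$ has at most two eigenvalues of odd multiplicity.
\end{corollary}
\begin{proof}
The case $N=1$ is trivial. Otherwise apply Theorem \ref{crit} with $\bK=\bC$ and $\iota=i$. An invertible odd element of $\cZ$ can be given square $1$ or $-1$ by multiplying it by a complex polynomial in its square. So c) says that the action of $\Gamma(E)$ extends to a graded action of the complex Clifford algebra on $N+k$ generators.

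If it does, $2^{(N+k)/2}$ divides $\dim_{\bC}S=2^{\lfloor N/2\rfloor+1}t$, which is the stated condition. Conversely, if $2^{j}$ divides $t$, then $\bC^{t}$ carries $2j+1$ anticommuting involutions. Their tensor products with $\theta$, together with $\theta_{\omega}$ when $N$ is even, provide the required elements. The last assertion is the case $t=1$; for $N$ odd one lifts a solution to the even part, as in the previous proof.
\end{proof}

\subsection{Non-zero charge representation}
The next theorem extends \cite[Theorem 4.5]{Sa} and the complex result of \cite{Kl1}. Its proof does not depend on $N$ (mod $8$).

\begin{theorem}\label{scalar}
If $\gb$ has a spin representation with non-zero charge, then $B$ is scalar and $N\equiv0,4,6,7\pmod 8$.
\end{theorem}
\begin{proof}
In the notation of Lemma \ref{form}, $s\neq0$. Put $u=\frac12(sc+ds)$. The four entries of $[\rho(\q),\rho(y_{i})]=-b_{i}X(e_{i})$ are
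\begin{gather}
se_{i}s=0,\qquad ce_{i}s=e_{i}u,\qquad se_{i}d=ue_{i},\label{three}\\
c^{2}e_{i}-2ce_{i}d+e_{i}d^{2}+rse_{i}+e_{i}sr=-b_{i}e_{i}.\label{fourth}
\end{gather}
From \eqref{three} we get $u\in\cC$ and
\begin{equation}\label{su}
s\overline s=\overline ss=0,\qquad c\overline s=\overline sd=\overline u.
\end{equation}
So $\cC$ has zero divisors. This gives the restriction on $N$, which is already in \cite{Sa}.

For $g\in\Cl^{\circ}(E)$ we have $[c,g]\overline s=[\overline u,g]=0$. Hence
$$[c^{2}\overline s,g]=c[c,g]\overline s+[c,g]\overline sd=0,$$
and $c^{2}\overline s=\overline w$ for some $w\in\cC$. It follows that
$$ce_{i}u=c^{2}e_{i}s=e_{i}w,\qquad ce_{i}ds=ce_{i}(2u-sc)=e_{i}(2w-uc).$$
Multiply \eqref{fourth} by $e_{i}$ on the left and by $s$ on the right. The result is
$$-3w+2uc+d^{2}s+srs=-b_{i}s.$$
The left side does not depend on $i$, and $s\neq0$. So all the $b_{i}$ are equal.
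\end{proof}

\section{Superization of the Cahen-Wallach algebra}\label{sec:sup}
For a superization, we denote by $\kappa(Q)$ and $\phi(Q,Q)$ the coefficients of $\q$ and $z$ in $[Q,Q]$. Thus $\kappa$ is a quadratic form and $\phi$ is a symmetric bilinear form on $S$. By \eqref{rel} and \eqref{jac}, $\phi$ is $\q$-invariant.

\subsection{Zero charge superization}
The following proposition removes translational supersymmetry from \cite[Theorem 5.1]{Sa}.

\begin{proposition}\label{brackets}
Let $\rho$ be a zero charge spin representation. The odd brackets which extend $\rho$ to a superization are exactly
\begin{equation}\label{br}
[Q,Q]=\phi(Q,Q)z+2\sum_{i}\bigl(\phi(x_{i}Q,Q)\,y_{i}-\phi(y_{i}Q,Q)\,x_{i}\bigr),
\end{equation}
where $\phi$ is a $\q$-invariant symmetric bilinear form which vanishes on $S_{-}\times S_{-}$ and satisfies
\begin{equation}\label{cubic}
\sum_{i}\phi(x_{i}Q,Q)\,y_{i}Q=\sum_{i}\phi(y_{i}Q,Q)\,x_{i}Q\qquad(Q\in S).
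\end{equation}
In particular $[S,S]\subseteq\heis$.
\end{proposition}
\begin{proof}
For $u,v\in\heis$ we have $\rho(u)\rho(v)=0$. Applying $\ad_{u}\ad_{v}$ to $[Q,Q]$ therefore gives $2[uQ,vQ]=\kappa(Q)[u,[v,\q]]$. Explicitly,
\begin{equation}\label{gram}
\begin{gathered}
2[x_{i}Q,x_{j}Q]=-\kappa(Q)\delta_{ij}z,\qquad2[y_{i}Q,y_{j}Q]=-b_{i}\kappa(Q)\delta_{ij}z,\\
[x_{i}Q,y_{j}Q]=0.
\end{gathered}
\end{equation}
Suppose $\kappa\neq0$. If $\kappa(Q)\neq0$, the $2N$ vectors $x_{i}Q,y_{i}Q\in S_{-}$ are orthogonal and non-null for $\phi$. So $\dim\Sigma\geq2N$, which excludes $N=1,2$. The $S_{+}$-component of $[Q,Q]Q=0$ is $\kappa(Q)dQ_{+}=0$. Hence $d=0$, and $c$ is invertible by \eqref{Q}.

On $S_{-}\cong\Sigma$ consider the non-zero form $\varpi(v,v')=\phi(v,cv')$. It is skew-symmetric by $\q$-invariance. By \eqref{gram}, $\varpi(e_{i}v,e_{j}v)=0$ for all $v$. Replacing $v$ by $e_{j}v$ and polarizing, we see that every $e_{i}e_{j}$ is self-adjoint for $\varpi$. But $e_{1}e_{3}$ is the product of the anticommuting self-adjoint elements $e_{1}e_{2}$ and $e_{2}e_{3}$, so it is also skew-adjoint. This forces $\varpi=0$, a contradiction.

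Thus $\kappa=0$, and \eqref{gram} gives $[S_{-},S_{-}]=0$. The $z$-components of the first identity in \eqref{jac}, for $u=x_{i}$ and $u=y_{i}$, give \eqref{br}. The second identity is then \eqref{cubic}.

Conversely, let $\phi$ be as stated. Then \eqref{br} is $x_{j}$-equivariant because $\heis$ maps $S$ into $S_{-}$ and annihilates $S_{-}$. It is $\q$-equivariant because $\phi(u\q Q,Q)+\phi(uQ,\q Q)=-\phi([\q,u]Q,Q)$ for $u\in\heis$. So \eqref{jac} holds.
\end{proof}

\begin{remark}
Translational supersymmetry can fail. Take $B=-\Id$, $c=\frac12$, $d=-\frac12$, $r=0$. Then $\rho(y_{i})=\rho(x_{i})$, so \eqref{cubic} is trivial. The form $\phi(Q,Q)=(Q_{-},Q_{+})$ gives $[S,S]\not\subseteq\gm$.
\end{remark}

\subsection{Non-zero charge superization}
Let $N=4$ or $8$, so that $\dim\Sigma^{\pm}=N$, and let $B=\beta\Id$. Write $Q=(\sigma,\xi,\zeta,\tau)$, where
$$Q_{+}=\sigma+\zeta,\qquad Q_{-}=\tau+\xi,\qquad\sigma,\tau\in\Sigma^{+},\quad\xi,\zeta\in\Sigma^{-}.$$
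Define $\mu:\Sigma^{+}\times\Sigma^{-}\to E$ by $(\mu(\sigma,\xi),e)=(e\sigma,\xi)$. If $\sigma\neq0$, every $\xi$ equals $a\sigma$ for some $a\in E$, by dimension, and then $\mu(\sigma,\xi)=|\sigma|^{2}a$. Therefore
\begin{equation}\label{comp}
\mu(\sigma,\xi)\,\sigma=|\sigma|^{2}\xi,\qquad\mu(\sigma,\xi)\,\xi=|\xi|^{2}\sigma.
\end{equation}
These are the composition identities of the quaternions and the octonions, familiar from supersymmetry in dimensions $6$ and $10$ (see \cite{KT}).

\begin{theorem}\label{exc}
A CW algebra has a non-zero charge superization which is not odd-commutative if and only if $N\in\{4,8\}$ and $B=\beta\Id$. This superization is unique up to isomorphism of Lie superalgebras. It is given by
\begin{equation}\label{rep}
\begin{aligned}
x(e)Q&=(0,\,e\sigma,\,0,\,e\zeta),&\qquad zQ&=(0,\,0,\,0,\,2\sigma),\\
y(e)Q&=(0,\,0,\,e\sigma,\,-e\xi),&\q Q&=(0,\,-\beta\zeta,\,\xi,\,0),
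\end{aligned}
\end{equation}
\begin{equation}\label{excbr}
[Q,Q]=|\sigma|^{2}\q-y(\mu(\sigma,\xi))+\beta\,x(\mu(\sigma,\zeta))-\tfrac12\bigl(|\xi|^{2}+\beta|\zeta|^{2}\bigr)z,
\end{equation}
and satisfies $[S,S]=\gb$. Every other superization of a CW algebra has $[S,S]\subseteq\heis$.
\end{theorem}
\begin{proof}
\emph{Existence.} The operators \eqref{rep} satisfy the relations of $\gb$. Up to normalization they form the representation of \cite[Theorem 4.5]{Sa}. From \eqref{excbr} we get
\begin{align*}
2[x(e)Q,Q]&=-|\sigma|^{2}y(e)-(e\sigma,\xi)z=[x(e),[Q,Q]],\\
2[\q Q,Q]&=\beta\,y(\mu(\sigma,\zeta))+\beta\,x(\mu(\sigma,\xi))=[\q,[Q,Q]].
\end{align*}
As $\q$ and $x(E)$ generate $\gb$, the bracket is equivariant. The first component of $[Q,Q]Q$ is zero, and the other three are
\begin{gather*}
\beta\bigl(\mu(\sigma,\zeta)\sigma-|\sigma|^{2}\zeta\bigr),\qquad|\sigma|^{2}\xi-\mu(\sigma,\xi)\sigma,\\
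\mu(\sigma,\xi)\xi+\beta\mu(\sigma,\zeta)\zeta-(|\xi|^{2}+\beta|\zeta|^{2})\sigma.
\end{gather*}
They vanish by \eqref{comp}. The ideal $[S,S]$ contains $\q$, so it equals $\gb$.

\smallskip
\emph{Restriction on $N$.} Consider any superization with $s\neq0$ and $[S,S]\neq0$. By Theorem \ref{scalar}, $B=\beta\Id$.

If $\overline sQ_{+}\neq0$, no non-zero element $x(f)+y(g)+tz$ of $\heis$ annihilates $Q$. Indeed, by \eqref{yz} the $S_{+}$-component of its action is $g\overline sQ_{+}$, so $g=0$. The $S_{-}$-component is then $fQ_{+}+2t\overline sQ_{+}$. Applying $s$ gives $f\overline sQ_{+}=0$, so $f=0$, and then $t=0$. Since $[Q,Q]Q=0$, it follows that $\kappa\neq0$, and that $\rho$ and $\kappa$ determine the bracket.

Let $y(g(Q))$ be the component of $[Q,Q]$ in $y(E)$. The $S_{+}$-component of $[Q,Q]Q=0$ is
\begin{equation}\label{low}
\kappa(Q)(sQ_{-}+dQ_{+})+g(Q)\,\overline sQ_{+}=0.
\end{equation}
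Applying $\overline s$ and using \eqref{su}, we get $\overline sd=0$. So $u=0$ in \eqref{su}, that is,
\begin{equation}\label{u0}
c\overline s=\overline sd=sc+ds=0.
\end{equation}
Fix $Q_{+}$ such that $\kappa(Q)\neq0$ for a dense set of $Q_{-}$. Then \eqref{low} shows that $\im s\subseteq E\,\overline sQ_{+}$. So $s$ and $\overline s$ have rank at most $N$. The subspace $\im s+\im\overline s$ is a non-zero $\Cl(E)$-submodule, hence all of $\Sigma$. Thus $\dim\Sigma\leq2N$, which means $N\in\{1,2,3,4,5,8,9\}$. By Theorem \ref{scalar}, $N=4$ or $8$.

\smallskip
\emph{Uniqueness.} The element $s\in\cC$ is non-zero and not invertible. So it vanishes on one of $\Sigma^{\pm}$ and is an automorphism of the other. The map $\diag(e_{1},e_{1})$ on $S$, together with the automorphism of $\gb$ induced by the isometry $e\mapsto e_{1}ee_{1}$, replaces $s$ by $\overline s$. We may therefore assume that $s$ vanishes on $\Sigma^{+}$.

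We may also transport the structure by any automorphism of $S$ which commutes with $X(E)$. Conjugation by $\diag(\overline C,C)$, with $C=(s+\pi^{+})^{-1}$, makes $s=\pi^{-}$ and $\overline s=\pi^{+}$. Conjugation by $\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)$ keeps $s$ and replaces $(c,d)$ by $(c+hs,d-sh)$. By \eqref{u0}, the choice $h=d\pi^{+}-c$ makes $c=d=0$.

Now \eqref{fourth} reads $r\pi^{-}e_{i}+e_{i}\pi^{-}r=-\beta e_{i}$. It gives
$$\pi^{-}r\pi^{-}=-\beta\pi^{-},\qquad e_{i}(\pi^{+}r\pi^{-})e_{i}=-\pi^{-}r\pi^{+}.$$
So $\pi^{+}r\pi^{-}$ lies in $\cC$, and it vanishes because $\Sigma^{\pm}$ are inequivalent. Hence $r=-\beta\pi^{-}+r_{0}$ with $r_{0}\in\End_{\bR}(\Sigma^{+})$.

Equation \eqref{low} has become $\kappa(Q)\xi+g(Q)\sigma=0$. Its scalar product with $e_{1}\sigma$ is
$$\kappa(Q)\,(\xi,e_{1}\sigma)=-(g(Q),e_{1})\,|\sigma|^{2}.$$
The irreducible polynomial $|\sigma|^{2}$ does not divide $(\xi,e_{1}\sigma)$. So $\kappa=\kappa_{0}|\sigma|^{2}$ with $\kappa_{0}\neq0$. For $Q=(\sigma,0,0,0)$, the last component of $[Q,Q]Q=0$ is $\kappa(Q)r_{0}\sigma+2\phi(Q,Q)\sigma=0$. Thus every non-zero $\sigma$ is an eigenvector of $r_{0}$, and $r_{0}=2t\pi^{+}$ for some $t\in\bR$. After the automorphism of $\gb$ which fixes $\heis$ and replaces $\q$ by $\q-tz$, the representation is \eqref{rep}.

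Since $\rho$ and $\kappa$ determine the bracket, the bracket is $\kappa_{0}$ times \eqref{excbr}. Rescaling $S$ gives $\kappa_{0}=\pm1$. The two signs are exchanged by the map which fixes $x(E)$, $\sigma$, $\xi$ and changes the signs of $\q$, $y(E)$, $z$, $\zeta$, $\tau$. This proves uniqueness.

Any other superization is odd-commutative or has zero charge, so the last assertion follows from Proposition \ref{brackets}.
\end{proof}

Up to isomorphism of $\gb$ we may take $\beta=\pm1$, and the two signs give non-isomorphic CW algebras (see \cite{CW}). So Theorem \ref{exc} yields exactly four Lie superalgebras, two of dimension $(10|16)$ and two of dimension $(18|32)$.

\subsection{Existence of superizations}
\begin{theorem}\label{main}
For a CW algebra $\gb$ of any dimension, the following are equivalent.
\begin{itemize}
\item[i)] $\gb$ has a spin representation.
\item[ii)] $\gb$ has a superization.
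\item[iii)] $\gb$ has a zero charge superization with $[S,S]=\bR\p$.
\item[iv)] $B$ satisfies the condition in column {\rm(B)} of Theorem \ref{table}.
\end{itemize}
A superization as in {\rm iii)} with $\gm$ acting by elements of $\Cl(\gm)$ exists if and only if $B$ satisfies the condition in column {\rm(A)}.
\end{theorem}
\begin{proof}
Clearly iii) implies ii), and ii) implies i). Assume i). If the charge is non-zero, then $B$ is scalar and $N\geq2$ by Theorem \ref{scalar}. Condition b) of Theorem \ref{crit} then holds with $\eps_{\beta}=\eps$, so a zero charge spin representation exists as well. In either case Theorem \ref{table} gives iv).

Assume iv), and let $(c,d)$ be a solution of \eqref{Q}. Adding the same real number to $c$ and $d$, we may assume that $d$ has an eigenvalue $it$ with $t\in\bR$. Choose a non-zero real linear map $l:\Sigma\to\bC$ with $l\circ d=it\,l$, and take $r=0$. The form $\phi(Q,Q)=|l(Q_{+})|^{2}$ is $\q$-invariant and has $S_{-}$ in its kernel. By Proposition \ref{brackets}, $[Q,Q]=\phi(Q,Q)z$ defines a superization. This proves iii).

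The image of $\Cl(\gm)$ consists of the matrices with entries in the image of $\Cl(E)$ (see \cite[Section 1.4]{Sa}). So the last assertion follows from the same construction and column (A).
\end{proof}

\begin{remark}
Suppose that all eigenvalues of $B$ are simple. Then $k=N$, $\ell=0$, and $k_{+}$, $k_{-}$ are the numbers of positive and negative eigenvalues. A superization exists if and only if either $N\leq3$ and $B$ is negative definite, or $N=4$ and $B$ is definite. Among these cases, \eqref{Q} is solvable in $\Cl(E)$ only for $N\leq2$.
\end{remark}

\end{document}
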